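\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,float}
\usepackage[text={15.5cm,23cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}

\title{Weighted perfect matchings and the $q$-Markov equation.\\
The generic solution and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans, Jouteur, Morier-Genoud and Ovsienko showed that $q$-Markov numbers count weighted
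perfect matchings of snake graphs and have unimodal coefficients.
We strengthen both statements.
With suitable weights, the same graphs compute the mutations of the generic solution of the
$q$-Markov equation. Their theorem and Propp's formula for Markov polynomials are two
specializations.
We then prove that every $q$-Markov number other than $2_q$, $13_q$ and $34_q$ has log-concave
coefficients. From $89_q$ on the inequalities are strict, with an explicit margin of optimal order.
As applications, we prove a conjecture of Bergeron on anti-Markov polynomials and the part of a
conjecture of Conflitti that concerns crowns.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

The {\it Markov numbers} $1,2,5,13,29,34,89,\ldots$ are the entries of the positive integer solutions
of $a^2+b^2+c^2=3abc$; see~\cite{Aig,Reu}. Throughout the paper we write
$$
K=q+1+q^{-1}.
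$$
The {\it $q$-Markov equation} of~\cite{Kog,EJMO} is
\begin{equation}\label{qMar}
a_q^2+b_q^2+c_q^2=K\,a_qb_qc_q+(q-1)(q^{-1}-1).
\end{equation}
Starting from $(1,1,1)$, the mutations $c_q\mapsto Ka_qb_q-c_q$ generate the
{\it $q$-Markov numbers} $m^t_q$. They are labelled by the rationals $t=\frac rs\in[0,1]$, and
$m^t_q$ is a palindromic Laurent polynomial of degree $d=r+s-1$.
The first sequences of coefficients are
\begin{equation}\label{First}
\begin{array}{rlcrl}
1_q:&1,&\quad&13_q:&1,2,2,3,2,2,1,\\[2pt]
2_q:&1,0,1,&&29_q:&1,2,4,5,5,5,4,2,1,\\[2pt]
5_q:&1,1,1,1,1,&&34_q:&1,3,4,6,6,6,4,3,1.
\end{array}
\end{equation}

The main theorem of Evans, Jouteur, Morier-Genoud and Ovsienko~\cite{EJMO} identifies $m^t_q$ with
the weighted number of perfect matchings of a snake graph $\G_t$, whose western and southern
boundary edges carry alternating weights $q^{\pm1}$.
Using~\cite{Ogu,OgRa}, they also show that the coefficients of $m^t_q$ are unimodal unless
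$m^t_q=2_q$. Our aim is to strengthen both results.

The first question is how much the combinatorial model depends on the initial triple $(1,1,1)$.
In the variables $(a,b,c)=(Ka_q,Kb_q,Kc_q)$, equation~\eqref{qMar} reads
\begin{equation}\label{Fri}
a^2+b^2+c^2=abc+(q^3-1)(q^{-3}-1),
\end{equation}
and a mutation is $c\mapsto ab-c$. From now on $x,y,z$ are independent variables and
\begin{equation}\label{abc}
a=\frac{x^2+qy^2+q^{-1}z^2}{yz},\qquad
b=\frac{y^2+qz^2+q^{-1}x^2}{zx},\qquad
c=\frac{z^2+qx^2+q^{-1}y^2}{xy}.
\end{equation}
These are the classical expressions for traces on a one-holed torus in shear coordinates;
see~\cite{Foc}. They satisfy~\eqref{Fri} and are algebraically independent
(Section~\ref{SpecSec}), so we call $(a,b,c)$ the {\it generic solution}.
Its mutations produce a Laurent polynomial $\tau^t$ for every rational $t>0$.

The first, third, fifth, \ldots\ boxes of $\G_t$ are pairwise disjoint. We call them {\it squares},
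and we call the remaining edges {\it links}.
Multiply the weights of~\cite{EJMO} by $x$ on the vertical sides of squares, by $y$ on the
horizontal sides, and by $z$ on the links. There is one exception: on the western and southern
sides of the first square, use $a$ and $b$ in place of $x$ and $y$. See Figure~\ref{Fig}.

\begin{thm}\label{SnakeThm}
For every rational $t=\frac rs>0$ in lowest terms,
$$
\tau^t=\frac{1}{x^{r-1}y^{s-1}z^{r+s-1}}\sum_{\mathfrak m}\wt(\mathfrak m),
$$
where $\mathfrak m$ runs over the perfect matchings of $\G_t$ and $\wt(\mathfrak m)$ is the product
of the weights of the edges in $\mathfrak m$.
\end{thm}

At $x=y=z=1$ this is the main theorem of~\cite{EJMO}.
At $q=1$ it is Propp's formula~\cite{Pro} for the Markov polynomials.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.45,every node/.style={scale=0.8}]
\draw[line width=2pt,blue] (0,0)--node[left]{$q^{-1}a$}(0,1);
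\draw[line width=2pt,red] (0,0)--node[below]{$qb$}(1,0);
\draw[line width=2pt,blue] (1,0)--node[below]{$q^{-1}z$}(2,0);
\draw[line width=2pt,red] (2,0)--node[below]{$qy$}(3,0);
\draw[line width=2pt,red] (2,1)--node[left]{$qz$}(2,2);
\draw[line width=2pt,blue] (2,2)--node[left]{$q^{-1}x$}(2,3);
\draw[line width=2pt,blue] (3,2)--node[below]{$q^{-1}z$}(4,2);
\draw[line width=2pt,red] (4,2)--node[below]{$qy$}(5,2);
\draw (0,1)--node[above]{$y$}(1,1)--node[above]{$z$}(2,1)--node[above]{$y$}(3,1);
\draw (1,0)--node[left]{$x$}(1,1);
\draw (2,0)--node[right]{$x$}(2,1);
\draw (3,0)--node[right]{$x$}(3,1)--node[right]{$z$}(3,2)--node[left]{$x$}(3,3);
\draw (2,2)--node[above]{$y$}(3,2);
\draw (2,3)--node[above]{$y$}(3,3)--node[above]{$z$}(4,3)--node[above]{$y$}(5,3);
\draw (4,2)--node[right]{$x$}(4,3);
\draw (5,2)--node[right]{$x$}(5,3);
\end{tikzpicture}
\caption{The weights of Theorem~\ref{SnakeThm} for $t=\frac23$.}
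\label{Fig}
\end{figure}

The second question is how the perfect matchings are distributed among the powers of $q$ in the
model of~\cite{EJMO}. Write
$$
m^t_q=\sum_{k=-d}^{d}\mu_kq^k,
$$
so that $\mu_k$ is the number of matchings of weight $q^k$.
The sequence is {\it log-concave} if $\mu_k^2\geq\mu_{k-1}\mu_{k+1}$ for all $k$.
For positive sequences this is stronger than unimodality.
It fails for three of the six examples in~\eqref{First}.
Our main result shows that it never fails again.

\begin{thm}\label{LCThm}
(i) The coefficients of a $q$-Markov number are log-concave if and only if it is not
$2_q$, $13_q$ or $34_q$.

(ii) If $d\geq5$, that is, for all Markov numbers from $89$ on, then
$$
\mu_k^2-\mu_{k-1}\mu_{k+1}\;\geq\;\frac{\mu_k^2}{6d}\;>\;0,\qquad -d\leq k\leq d.
$$
In particular $\mu_0>\mu_1>\cdots>\mu_d$.

(iii) The order $1/d$ is optimal. For every $t$ with $d\geq10$ there is a $k$ with
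$\mu_k^2-\mu_{k-1}\mu_{k+1}<5\mu_k^2/d$.
\end{thm}

A mutation involves a subtraction, which can destroy log-concavity.
We therefore group many mutations into one identity, which writes $m^t_q$ as a product of two
polynomials of comparable degrees minus an exponentially small term.
We then control a quantitative form of log-concavity under products.
The basis of the induction is a finite check, given in Table~\ref{Tab}.

The proof has two further consequences. The {\it crown} with $2N$ elements is the poset
$p_1<p_2>p_3<\cdots<p_{2N}>p_1$. The next statement is the second half
of~\cite[Conjecture~4.1]{Con}.

\begin{cor}\label{CrownCor}
Let $c_{N,k}$ be the number of order ideals of size $k$ in the crown with $2N$ elements.
If $N\geq4$, then $c_{N,k}^2>c_{N,k-1}c_{N,k+1}$ for $0<k<2N$.
\end{cor}

The homogenization $(pq)^d\,m^t_{q/p}$ is a polynomial in $e_1=p+q$ and $e_2=pq$.
Replacing $e_2$ by $-e_2$ gives Bergeron's {\it anti-Markov polynomial}.
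The following is~\cite[Conjecture~12.1]{Ber}.

\begin{cor}\label{AntiCor}
Every anti-Markov polynomial is Schur-positive and has log-concave coefficients.
\end{cor}

Let us describe the related work.
The edge weights of~\cite{EJMO} were adapted to $q$-rationals by Ovsienko~\cite{Ovs}, and then to
band graphs by Kang and Lei~\cite{KL}. Aval and Labb\'e~\cite{AL} use an area statistic instead.
Traces of closed curves are known to count ``good'' matchings of band graphs~\cite{MW}, so the
positivity of $\tau^t$ is not new. The point of Theorem~\ref{SnakeThm} is that the ordinary Markov
snake suffices, with all of its matchings.
Its proof follows the transfer matrix method of~\cite{Aig,EJMO}.
For related Cohn matrices with several parameters, see~\cite{BG,EVW}.
The strongest earlier result known to us on the shape of the sequence $(\mu_k)$ is the unimodality
recalled above, which appears as Schur-positivity in~\cite[Section~12]{Ber}.

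Section~\ref{CompSec} fixes the notation, and Section~\ref{ModelSec} proves Theorem~\ref{SnakeThm}.
Section~\ref{VSec} contains general estimates on log-concave sequences.
In Section~\ref{LCSec} we prove Theorem~\ref{LCThm} and the two corollaries.
Section~\ref{FurSec} lists some open questions.

%%%%%%%%%%%%%%%%%%%%
\section{A compendium on labels, words and snake graphs}\label{CompSec}
%%%%%%%%%%%%%%%%%%%%

The material of this section is standard; see~\cite{Aig,Reu,EJMO}.

\subsection{Rational labels}

We identify a fraction $t=\frac rs\in[0,\infty]$ in lowest terms with the vector $(r,s)$, so that
the Farey sum becomes the sum of vectors. The {\it length} of $t$ is $|t|=r+s$.
Two labels are {\it neighbours} if their determinant is $\pm1$.

Every label other than $\frac01,\frac10$ is the sum of a unique pair of neighbours, its
{\it parents}. If it is not $\frac11$, it can be written as $2u+v$, where $u$ is its shorter parent
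and $u+v$ is the longer one. The neighbours of a label $u\neq\frac01,\frac10$ are the labels
$ju+v$, where $j\geq0$ and $v$ is a parent of $u$.

The polynomials of the introduction are defined by the following rules, in which $u$ and $v$ are
any neighbours:
\begin{align}
&\tau^{0/1}=a,\quad \tau^{1/0}=b,\quad \tau^{1/1}=ab-c,
&&\tau^{2u+v}=\tau^u\tau^{u+v}-\tau^v,\label{tauRec}\\[2pt]
&m_q^{0/1}=m_q^{1/0}=1,\quad m_q^{1/1}=K-1,
&&m_q^{2u+v}=Km_q^u\,m_q^{u+v}-m_q^v.\label{mRec}
\end{align}
By induction, $m^t_q=P_t(K)$ for a monic integer polynomial $P_t$ of degree $|t|-1$.
The labels in $[0,1]$ of length at most $5$ are
$\frac01,\frac11,\frac12,\frac13,\frac23,\frac14$. They give the six polynomials in~\eqref{First}.

\subsection{Christoffel words and snake graphs}

The Christoffel words are defined by $w_{0/1}=X$, $w_{1/0}=Y$, and $w_{u+v}=w_uw_v$ for
neighbours $u<v$. For $0<t=\frac rs<\infty$ one has
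$$
w_t=X\pi Y,
$$
where $\pi=\pi_1\cdots\pi_{r+s-2}$ is a palindrome with $s-1$ letters $X$ and $r-1$ letters $Y$;
see~\cite[Thm.~2.3.1]{Reu}.

The snake graph $\G_t$ is built from unit squares $S_0,\ldots,S_{r+s-2}$.
The square $S_i$ is the translate of $S_{i-1}$ by $(2,0)$ if $\pi_i=X$, and by $(0,2)$ if
$\pi_i=Y$. Two parallel unit edges, the links, join the facing corners of $S_{i-1}$ and $S_i$.

%%%%%%%%%%%%%%%%%%%%
\section{A combinatorial model for the generic solution}\label{ModelSec}
%%%%%%%%%%%%%%%%%%%%

\subsection{The weights}

\begin{defn}\label{WDef}
The eastern side of every square has weight $x$, and the northern side has weight~$y$.
The other weights are as follows.
\begin{center}
\begin{tabular}{l|c|c|l}
&western side&southern side&links to $S_{i-1}$\\ \hline
$S_0$&$q^{-1}a$&$qb$&\\
$S_i$ with $\pi_i=X$&$x$&$qy$&lower $q^{-1}z$, upper $z$\\
$S_i$ with $\pi_i=Y$&$q^{-1}x$&$y$&left $qz$, right $z$
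\end{tabular}
\end{center}
\end{defn}

Erasing the letters $a,b,x,y,z$ leaves the weights of~\cite{EJMO}.

\subsection{Cohn matrices}

Consider the matrices of determinant $1$
$$
M_X=\frac1{yz}\begin{pmatrix}x^2+q^{-1}z^2&xy\\[2pt] qxy&qy^2\end{pmatrix},
\qquad
M_Y=\frac1{xz}\begin{pmatrix}q^{-1}x^2&q^{-1}xy\\[2pt] xy&y^2+qz^2\end{pmatrix}.
$$
For a word $w$, let $M_w$ be the corresponding product. Put
$$
R=\frac1z\begin{pmatrix}q^{-1}a\\ qb\end{pmatrix}\begin{pmatrix}x&y\end{pmatrix},
\qquad
J=\begin{pmatrix}0&q\\-q^2&0\end{pmatrix}.
$$
Multiplying out and using~\eqref{abc}, we find
\begin{equation}\label{RJ}
M_XM_Y=R+J,\qquad M_YM_X=R-q^{-3}J,\qquad \Tr R=\frac{q^{-1}xa+qyb}{z}=ab-c.
\end{equation}

\begin{lem}\label{TrLem}
If $w_t=X\pi Y$, then $\tau^t=\Tr(M_{w_t})=\Tr(RM_\pi)$.
\end{lem}

\begin{proof}
The traces of $M_X$, $M_Y$ and $M_XM_Y$ are $a$, $b$ and $ab-c$.
If $\det C=1$, the Cayley--Hamilton theorem gives $\Tr(C^2D)=\Tr(C)\Tr(CD)-\Tr(D)$.
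So the traces $\Tr(M_{w_t})$ obey~\eqref{tauRec}, which proves the first equality.

Let $\Delta=\mathrm{diag}(q,1)$. Both $M_X$ and $M_Y$ satisfy $M^{\top}=\Delta M\Delta^{-1}$.
Since $\pi$ is a palindrome, so does $M_\pi$. Thus $(M_\pi)_{21}=q(M_\pi)_{12}$, which says that
$\Tr(JM_\pi)=0$. By~\eqref{RJ},
$$
\Tr(M_XM_\pi M_Y)=\Tr(M_YM_XM_\pi)=\Tr(RM_\pi).
$$
This is the second equality.
\end{proof}

\subsection{Proof of Theorem~\ref{SnakeThm}}

Let $Z_i$ be the weighted number of perfect matchings of the part of $\G_t$ that ends with $S_i$.
Each such matching contains exactly one of the eastern and northern sides of $S_i$. Write
$$
Z_i=xE_i+yN_i
$$
accordingly. Then $E_0=q^{-1}a$ and $N_0=qb$.

Suppose that $\pi_i=X$. If the eastern side of $S_i$ is used, the two western corners of $S_i$ are
covered either by the western side or by both links. If the northern side is used, the southern
side is forced. Hence
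$$
E_i=xZ_{i-1}+q^{-1}z^2E_{i-1},\qquad N_i=qyZ_{i-1}.
$$
If $\pi_i=Y$, the same argument gives
$$
E_i=q^{-1}xZ_{i-1},\qquad N_i=yZ_{i-1}+qz^2N_{i-1}.
$$
The column $(E,N)^\top$ is therefore multiplied by $yzM_X$ in the first case and by $xzM_Y$ in the
second. As $\pi$ is a palindrome, the order of the product may be reversed, and
$$
\sum_{\mathfrak m}\wt(\mathfrak m)
=(yz)^{s-1}(xz)^{r-1}\begin{pmatrix}x&y\end{pmatrix}M_\pi\begin{pmatrix}q^{-1}a\\ qb\end{pmatrix}
=x^{r-1}y^{s-1}z^{r+s-1}\,\Tr(RM_\pi).
$$
Lemma~\ref{TrLem} completes the proof.\qed

\begin{ex}
The five matchings of $\G_{1/2}$ give
$$
\tau^{1/2}=a^2b-ac-b=\frac{(q^{-1}xa+qyb)(x^2+qy^2)+q^{-2}xz^2a}{yz^2}.
$$
\end{ex}

\subsection{Genericity and specializations}\label{SpecSec}

By~\eqref{RJ}, the matrix $M_XM_Y+q^3M_YM_X=(1+q^3)R$ is singular. Expanding its determinant gives
$\Tr(M_XM_YM_X^{-1}M_Y^{-1})=-q^3-q^{-3}$. By Fricke's identity this trace equals
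$a^2+b^2+c^2-abc-2$, which proves~\eqref{Fri}.
The leading terms of $a,b,c$ with respect to $q$ are $qy/z$, $qz/x$, $qx/y$.
These monomials are multiplicatively independent, so $a,b,c$ are algebraically independent.

Every matching contains exactly one of the two edges with weights $q^{-1}a$ and $qb$, so a common
factor of $a$ and $b$ can be taken out of the sum.
If $x=y=z=1$, then $a=b=c=K$ and $\tau^t=Km^t_q$. Dividing by $K$ gives the theorem of~\cite{EJMO}.
If $q=1$, then $(a,b,c)=\lambda\,(x,y,z)$ with $\lambda=(x^2+y^2+z^2)/(xyz)$, and $\tau^t/\lambda$
is the Markov polynomial. Dividing by $\lambda$ gives the formula of~\cite{Pro}.

%%%%%%%%%%%%%%%%%%%%
\section{A measure of log-concavity}\label{VSec}
%%%%%%%%%%%%%%%%%%%%

An inequality $f\leq g$ between Laurent polynomials in $q$ is always meant coefficientwise.

\begin{defn}
Let $f=\sum f_kq^k\geq0$ be a nonzero Laurent polynomial whose support is an interval of $\Z$.
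We denote by $V(f)$ the least $B\geq1$ such that
$$
f_{k-1}f_{k+1}\leq\Big(1-\frac1B\Big)f_k^2\qquad\text{for all }k.
$$
If there is no such $B$, or if $f$ is not of this kind, we put $V(f)=\infty$.
\end{defn}

Suppose that $f\geq0$ is supported on an interval and that
$f_{k-1}f_{k+1}\leq e^{-\alpha}f_k^2$ for all $k$. Multiplying consecutive inequalities, we get
\begin{equation}\label{Far}
f_{i+1}f_{j-1}\leq e^{-l\alpha}f_if_j\qquad\text{for } i\geq j,\quad\text{where } l:=i-j+1.
\end{equation}
The letter $l$ keeps this meaning in all sums over $i\geq j$ in this section.
We also use the bounds $\frac1\xi\leq\coth\xi\leq\frac1\xi+\frac\xi3$ for $\xi>0$.

\subsection{Products}

\begin{lem}\label{VarLem}
Let $(p_i)$ be a probability distribution of variance $\sigma^2$ whose support is a finite interval
of $\Z$. Assume that $p_{i-1}p_{i+1}\leq e^{-\kappa}p_i^2$ for all $i$, where $0<\kappa\leq\frac32$.
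Put $w_{ij}=p_ip_j-p_{i+1}p_{j-1}$. Then
$$
\sum_{i\geq j}l\,w_{ij}=1,\qquad\qquad
\sum_{i\geq j}l^3w_{ij}=1+6\sigma^2\leq\frac{12}{\kappa}.
$$
\end{lem}

\begin{proof}
We have $\sum_ip_i^2+2\sum_{i>j}p_ip_j=1$ and $\sum_{i>j}(i-j)^2p_ip_j=\sigma^2$.
In $\sum l^\nu w_{ij}$, with $\nu\geq1$, the coefficient of $p_i^2$ is $1$, and that of $p_ip_j$
with $i-j=\delta>0$ is $(\delta+1)^\nu-(\delta-1)^\nu$. This gives both equalities. In the same way,
$$
\sum_{i\geq j}l^2\,(p_ip_j+p_{i+1}p_{j-1})=1+2\sigma^2.
$$
By~\eqref{Far},
$$
p_ip_j+p_{i+1}p_{j-1}\leq w_{ij}\coth\frac{l\kappa}2
\leq w_{ij}\Big(\frac2{l\kappa}+\frac{l\kappa}6\Big).
$$
With $S=1+6\sigma^2$ we obtain $\frac{S+2}3\leq\frac2\kappa+\frac{\kappa S}6$. Therefore
$\frac{\kappa S}{12}\leq\frac{1-\kappa/3}{2-\kappa}\leq1$.
\end{proof}

It is classical that products preserve the log-concavity of positive sequences~\cite{Hog}.
We need a quantitative version. It is analogous to Liggett's theorem on ultra log-concave
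sequences~\cite{Lig}, and to the convolution rule for strongly log-concave densities~\cite{SW}.

\begin{prop}\label{ProdProp}
If $V(f)\leq A$ and $V(g)\leq B$, with $A,B\geq2$, then $V(fg)\leq A+B$.
\end{prop}

\begin{proof}
Define $\alpha,\beta$ by $e^{-\alpha}=1-\frac1A$ and $e^{-\beta}=1-\frac1B$.
Then $\kappa:=\alpha+\beta\leq2\log2<\frac32$.
The support of $h=fg$ is an interval. Fix $k$ in it and put $p_i=f_ig_{k-i}/h_k$.
This distribution satisfies the hypotheses of Lemma~\ref{VarLem}.
The Cauchy--Binet formula gives
$$
h_k^2-h_{k-1}h_{k+1}
=\sum_{i\geq j}(f_if_j-f_{i+1}f_{j-1})(g_{k-j}g_{k-i}-g_{k-j+1}g_{k-i-1}).
$$
If $p_ip_j=0$, then both the summand and $w_{ij}$ vanish, by~\eqref{Far}. Otherwise set
$$
\xi=\frac{f_{i+1}f_{j-1}}{f_if_j}\leq e^{-l\alpha},\qquad
\eta=\frac{g_{k-j+1}g_{k-i-1}}{g_{k-j}g_{k-i}}\leq e^{-l\beta}.
$$
The summand equals $h_k^2\,p_ip_j(1-\xi)(1-\eta)$, while $w_{ij}=p_ip_j(1-\xi\eta)$. Moreover
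$$
\frac{1-\xi\eta}{(1-\xi)(1-\eta)}
=\frac12\Big(\frac{1+\xi}{1-\xi}+\frac{1+\eta}{1-\eta}\Big)
\leq\frac12\Big(\coth\frac{l\alpha}2+\coth\frac{l\beta}2\Big)
\leq\frac1l\Big(\frac1\alpha+\frac1\beta+\frac{\kappa l^2}{12}\Big).
$$
The numbers $l\,w_{ij}$ form a probability distribution. By Jensen's inequality and
Lemma~\ref{VarLem},
$$
\frac{h_k^2-h_{k-1}h_{k+1}}{h_k^2}
\geq\sum_{i\geq j}\frac{l\,w_{ij}}{\frac1\alpha+\frac1\beta+\frac{\kappa l^2}{12}}
\geq\frac1{\frac1\alpha+\frac1\beta+1}.
$$
Finally $A=\frac12+\frac12\coth\frac\alpha2\geq\frac12+\frac1\alpha$, and likewise
$B\geq\frac12+\frac1\beta$.
\end{proof}

\subsection{Multiplication by $K$ and small subtractions}

Since $V(K)=\infty$, the factor $K$ needs its own estimate.

\begin{lem}\label{KLem}
Suppose that $f_{-k}=f_k$ for all $k$, that $f_0\leq2f_1$, and that $V(f)\leq B$ with $B\geq4$.
Then $V(Kf)\leq B+2$.
\end{lem}

\begin{proof}
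Put $h=Kf$ and $\theta=1-\frac1B$. If $f_k=0$, then $h_{k-1}h_{k+1}=0$. So assume $f_k>0$ and set
$$
\xi=f_{k-1}/f_k,\qquad \eta=f_{k+1}/f_k,\qquad S=\xi+\eta,\qquad P=\xi\eta\in[0,\theta].
$$
We have $S\geq1$, by hypothesis if $k=0$, and by symmetry and log-concavity otherwise.
Now $h_k=(1+S)f_k$, $h_{k-1}\leq(1+\xi+\theta\xi^2)f_k$ and
$h_{k+1}\leq(1+\eta+\theta\eta^2)f_k$. Hence
$$
\frac{h_{k-1}h_{k+1}-\theta h_k^2}{f_k^2}\leq1-\theta+(1-2\theta)(S+P)+\theta PS+\theta^2P^2.
$$
The right-hand side is convex in $P$. At $P=0$ it is at most $2-3\theta<0$. At $P=\theta$ it equals
$$
(1-\theta^2)^2+(1-\theta)^2S\leq\frac{4+S}{B^2}\leq\frac{5(1+S)^2}{4B^2}.
$$
Thus $h_{k-1}h_{k+1}/h_k^2\leq1-\frac1B+\frac5{4B^2}\leq1-\frac1{B+2}$.
\end{proof}

\begin{lem}\label{SubLem}
Suppose that $V(f)\leq A<B$ and $0\leq g\leq\varepsilon f$, where
$2\varepsilon\leq\frac1A-\frac1B$. Then $V(f-g)\leq B$.
\end{lem}

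\begin{proof}
The polynomial $h=f-g$ has the same support as $f$. On that support,
$h_{k-1}h_{k+1}/h_k^2\leq(1-\frac1A)(1-\varepsilon)^{-2}$. It remains to note that
$(1-\frac1B)(1-\varepsilon)^2\geq1-\frac1B-2\varepsilon\geq1-\frac1A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proof of the log-concavity result}\label{LCSec}
%%%%%%%%%%%%%%%%%%%%

From now on $x=y=z=1$, and the labels $t,u$ lie in $[0,1]$.

\subsection{Detailed statement}

Put $T_u=Km^u_q$ and $T_{u,j}=\Tr(M_{w_u}^{\,j})$, so that
$$
T_{u,0}=2,\qquad T_{u,1}=T_u,\qquad T_{u,j+1}=T_uT_{u,j}-T_{u,j-1}.
$$
The polynomial $T_{u,j}\geq0$ is palindromic of degree $j|u|$.
We say that $T_{u,j}$ has {\it length} $j|u|$, and that $m^t_q$ has length $|t|$.
The two families are treated in a single induction.

\begin{thm}\label{LCBis}
(a) If $m^t_q$ has length $n\geq6$, then $V(m^t_q)\leq6n-20$.

(b) If $T_{u,j}$ has length $n\geq5$ and $(u,j)\neq(\frac11,3)$, then $V(T_{u,j})\leq6n-18$.
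\end{thm}

The exception in (b) is necessary, because the coefficients of $T_{1/1,3}$ begin with $1,3,9$.

\subsection{Growth of the coefficients}

For a palindromic $f$ we write $\|f\|^2=\sum f_k^2$. This is the constant term of $f^2$.

\begin{lem}\label{MonLem}
(i) Let $T\geq K$ and $G_{j+1}=TG_j-G_{j-1}$. If $0\leq G_0\leq G_1\leq G_2$, then
$G_j\leq G_{j+1}$ for all $j\geq0$.

(ii) If $0<t<1$ and $t'$ is a parent of $t$, then $m^t_q\geq m^{t'}_q$.
If $u\neq\frac01$, then $T_u\geq K+1$.

(iii) If $T_{u,j}$ has length $\ell\geq1$, then $\|T_{u,j}\|^2\geq(3+2\sqrt2)^\ell/(2\ell+1)$.
\end{lem}

\begin{proof}
(i) Let $j\geq2$ and assume $G_0\leq\cdots\leq G_j$. Then $G_j\geq(T-1)G_{j-1}$, and
$(T-1)^2\geq(q+q^{-1})^2\geq1$. So $G_{j+1}-G_j=(T-1)G_j-G_{j-1}\geq0$.

(ii) For $t=\frac1s$, apply (i) with $T=K$ to $2_q\leq5_q\leq13_q$, and note that $5_q\geq1$.
For the other labels, use induction on the length. Write $t=2u+v$ with $u\neq\frac01$.
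Passing repeatedly to the longer parent leads from $u$ to $\frac11$.
Hence $T_u\geq K\cdot2_q\geq K+1\geq2$, and
$$
m^t_q\geq2m^{u+v}_q-m^v_q\geq m_q^{u+v}\geq m^u_q.
$$
The same chain of parents gives the bound on $T_u$ for every $u\neq\frac01$.

(iii) At $q=1$ we have $M_X=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$M_Y=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$.
On positive vectors put $\nu(\xi,\eta)=\min(\xi+\sqrt2\eta,\sqrt2\xi+\eta)$. Then
$$
\nu(2\xi+\eta,\xi+\eta)=(1+\sqrt2)(\sqrt2\xi+\eta)\geq(1+\sqrt2)\,\nu(\xi,\eta),
$$
and symmetrically for $M_Y$. So a product of $\ell$ such matrices has Perron eigenvalue, and hence
trace, at least $(1+\sqrt2)^\ell$. Now apply the Cauchy--Schwarz inequality to the $2\ell+1$
coefficients of $T_{u,j}$.
\end{proof}

\subsection{Halving along a ray}

\begin{defn}
A {\it ray with pivot $u$} is a sequence $(F_j)_{j\geq0}$ of one of two kinds.
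The {\it trace ray} is $F_j=T_{u,j}$.
A {\it Markov ray} is $F_j=m_q^{ju+v}$, where $v\in[0,1]$ is a parent of $u$ if $u\neq\frac01$, and
$v=\frac11$ if $u=\frac01$.
\end{defn}

Every ray satisfies $F_{j+1}=T_uF_j-F_{j-1}$.
Every $m^t_q$ with $|t|\geq4$ is a term $F_N$, with $N\geq2$, of a Markov ray whose pivot is the
shorter parent of $t$.

\begin{lem}\label{HalfLem}
Consider a ray with pivot $u$. Let $N=2k+i$, where $i\in\{0,1\}$ and $k|u|\geq2$. Then
\begin{equation}\label{Half}
F_N=T_{u,k}F_{k+i}-F_i\qquad\text{and}\qquad 0\leq F_i\leq\varepsilon\,T_{u,k}F_{k+i},
\end{equation}
with $\varepsilon^{-1}=\frac12\|T_{u,k}\|^2$.
If $N=3$, one may also take $\varepsilon^{-1}=\|T_u\|^2-(T_u)_0$, where $(T_u)_0$ is the constant
term of $T_u$.
\end{lem}

\begin{proof}
Extend the ray to negative indices by the recurrence.
Let $(U_k)$ satisfy the same recurrence, with $U_0=0$ and $U_1=1$.
By Lemma~\ref{MonLem}(i), $U_k\geq0$. For every $j$,
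\begin{equation}\label{Cheb}
F_{j+k}+F_{j-k}=T_{u,k}F_j,\qquad\qquad F_{j+k}-F_{j-k}=U_k\,(F_{j+1}-F_{j-1}).
\end{equation}
Indeed, both sides of each identity satisfy the recurrence in $k$, and they agree for $k=0,1$.
The first identity with $j=k+i$ is the equality in~\eqref{Half}.

We claim that $F_{i-k}\leq F_{i+k}$.
On a Markov ray, $F_{-1}=1$ if $u$ is $\frac01$ or $\frac11$, and
$F_{-1}=m_q^{u-v}\leq m^u_q$ otherwise. So Lemma~\ref{MonLem}(ii) gives $F_{-1}\leq F_1$ and
$F_0\leq F_1\leq F_2$, and the claim follows from the second identity in~\eqref{Cheb}.

On a trace ray, $F_{i-k}=F_{k-i}$. If $u\neq\frac01$, then $2\leq T_u\leq T_u^2-2$, and the ray is
increasing by Lemma~\ref{MonLem}(i). If $u=\frac01$, it is increasing from $F_1$ on, because
$K\leq K^2-2\leq K^3-3K$. This is enough, since $k\geq2$ in that case. The claim is proved.

The claim and~\eqref{Cheb} give $2F_{k+i}\geq T_{u,k}F_i$. Hence
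$$
T_{u,k}F_{k+i}\geq\tfrac12T_{u,k}^2F_i\geq\tfrac12\|T_{u,k}\|^2F_i.
$$
If $N=3$, then $u\neq\frac01$ and $F_0\leq F_1$. So $F_2\geq(T_u-1)F_1$, and
$T_uF_2\geq(\|T_u\|^2-(T_u)_0)F_1$.
\end{proof}

\subsection{The induction basis}

The induction step will apply to $F_N$ whenever $T_{u,k}$, with $k=\lfloor N/2\rfloor$, is covered
by part (b) of Theorem~\ref{LCBis}. For $N\geq2$, this leaves out exactly the cases
$$
u=\tfrac01,\ N\leq9;\qquad u=\tfrac11,\ N\leq7;\qquad u\in\{\tfrac12,\tfrac13\},\ N\leq3.
$$
Table~\ref{Tab} lists all polynomials of Theorem~\ref{LCBis} that arise in these cases, together
with the two polynomials $T_{u,1}$ of length $5$.

The rows are computed from the recurrences. As a check, at $q=1$ they give the corresponding
Markov numbers and traces. At $q=-1$ they give $1$ or $-2$ in the upper part, and $-1$ or $2$ in
the lower part. The last column is the maximum of $f_k^2/(f_k^2-f_{k-1}f_{k+1})$, rounded up.
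In every row it satisfies the bound of Theorem~\ref{LCBis}.

\begin{table}[htbp]
\centering\footnotesize
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{l|r|l|r}
$f$&$n$&coefficients, from the leading one to the constant term&$V(f)\leq$\\ \hline
$m_q^{1/5}$&6&1, 4, 7, 11, 14, 15&10\\
$m_q^{1/6}$&7&1, 5, 11, 19, 28, 34, 37&10\\
$m_q^{1/7}$&8&1, 6, 16, 31, 51, 70, 85, 90&10\\
$m_q^{1/8}$&9&1, 7, 22, 48, 87, 133, 178, 211, 223&10\\
$m_q^{1/9}$&10&1, 8, 29, 71, 141, 237, 347, 452, 527, 555&11\\
$m_q^{1/10}$&11&1, 9, 37, 101, 219, 401, 638, 903, 1148, 1323, 1386&12\\
$m_q^{3/4}$&7&1, 3, 8, 14, 20, 25, 27&9\\
$m_q^{4/5}$&9&1, 4, 13, 29, 53, 82, 110, 131, 139&10\\
$m_q^{5/6}$&11&1, 5, 19, 51, 112, 207, 332, 473, 605, 699, 733&12\\
$m_q^{6/7}$&13&1, 6, 26, 81, 206, 441, 820, 1353, 2008, 2707, 3337, 3777, 3935&13\\
$m_q^{7/8}$&15&1, 7, 34, 120, 345, 836, 1761, 3291, 5536, 8475, 11901, 15416, 18496, 20611, 21365&15\\
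$m_q^{2/5}$&7&1, 4, 9, 16, 23, 29, 30&16\\
$m_q^{3/7}$&10&1, 6, 20, 49, 97, 164, 240, 313, 366, 385&11\\
$m_q^{3/5}$&8&1, 4, 11, 22, 36, 50, 60, 65&11\\
$m_q^{4/7}$&11&1, 6, 22, 59, 128, 235, 375, 533, 679, 784, 822&12\\
$m_q^{2/7}$&9&1, 6, 18, 40, 72, 110, 148, 175, 185&10\\
$m_q^{3/10}$&13&1, 9, 41, 131, 331, 701, 1291, 2112, 3112, 4172, 5123, 5785, 6023&13\\
$m_q^{3/8}$&11&1, 7, 26, 70, 151, 276, 440, 623, 793, 914, 959&12\\
$m_q^{4/11}$&15&1, 10, 52, 190, 547, 1317, 2749, 5090, 8492, 12908, 18021, 23240, 27796, 30916, 32027&15\\ \hline
$T_{0/1,5}$&5&1, 5, 10, 15, 20, 21&11\\
$T_{0/1,6}$&6&1, 6, 15, 26, 39, 48, 52&9\\
$T_{0/1,7}$&7&1, 7, 21, 42, 70, 98, 119, 127&9\\
$T_{0/1,8}$&8&1, 8, 28, 64, 118, 184, 248, 296, 313&10\\
$T_{0/1,9}$&9&1, 9, 36, 93, 189, 324, 480, 630, 738, 778&10\\
$T_{1/1,4}$&8&1, 4, 14, 32, 61, 96, 130, 156, 166&9\\
$T_{1/1,5}$&10&1, 5, 20, 55, 125, 236, 385, 555, 715, 830, 872&11\\
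$T_{1/1,6}$&12&1, 6, 27, 86, 225, 492, 932, 1560, 2340, 3180, 3942, 4476, 4668&13\\
$T_{1/1,7}$&14&1, 7, 35, 126, 371, 917, 1967, 3732, 6356, 9828, 13909, 18123, 21833, 24388, 25300&15\\
$T_{1/2,2}$&6&1, 4, 10, 18, 27, 34, 35&18\\
$T_{1/2,3}$&9&1, 6, 21, 53, 108, 186, 276, 363, 426, 450&11\\
$T_{1/3,2}$&8&1, 6, 19, 44, 81, 126, 171, 204, 215&11\\
$T_{1/3,3}$&12&1, 9, 42, 138, 357, 771, 1442, 2388, 3552, 4795, 5916, 6699, 6982&13\\
$T_{1/4,1}$&5&1, 4, 8, 13, 16, 18&12\\
$T_{2/3,1}$&5&1, 3, 7, 11, 14, 15&8
\end{tabular}
\caption{The induction basis. The other coefficients follow by palindromicity.}
\label{Tab}
\end{table}

\subsection{The induction step}

We prove Theorem~\ref{LCBis} by induction on the length $n$, treating (a) before (b) for each $n$.
A polynomial of the theorem that is not in Table~\ref{Tab} falls under one of two cases.

\medskip
\noindent\underline{A term $F_N$ of a ray, with $N\geq2$.}
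Write $N=2k+i$ as in Lemma~\ref{HalfLem}, and put $\ell=k|u|$.
Since $F_N$ is not in the table, $\ell\geq5$, and $k\geq4$ if $u=\frac11$.
The polynomial $F_{k+i}$ has length $n-\ell\geq\ell$, and this inequality is strict on a Markov ray.
So the induction hypothesis applies to both $T_{u,k}$ and $F_{k+i}$.

Let $B$ be the bound to be proved, either $6n-20$ or $6n-18$. By Proposition~\ref{ProdProp},
$$
V(T_{u,k}F_{k+i})\leq(6\ell-18)+(B-6\ell)=B-18.
$$
By~\eqref{Half} and Lemma~\ref{SubLem}, we get $V(F_N)\leq B$ as soon as
$\varepsilon^{-1}\geq B(B-18)/9$. It therefore suffices to show that
\begin{equation}\label{Goal}
\varepsilon^{-1}\geq4(n-3)(n-6).
\end{equation}
If $u\neq\frac01$, then $n<(N+1)|u|$. If $u=\frac01$, then $n\leq2\ell+3$. Consequently
$$
n\leq4\ell-1\quad\text{in all cases},\qquad\qquad n\leq3\ell-1\quad\text{if }N\neq3.
$$

Suppose that $\ell\geq6$. By Lemma~\ref{MonLem}(iii), inequality~\eqref{Goal} follows from
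$$
\frac{(3+2\sqrt2)^\ell}{2(2\ell+1)}\geq4(4\ell-4)(4\ell-7).
$$
For $\ell=6$ the left side exceeds $1500$ and the right side is $1360$.
When $\ell$ increases by one, the left side is multiplied by more than $5$ and the right side by
less than $2$.

Suppose that $\ell=5$. Then $T_{u,k}$ is $T_{0/1,5}$, $T_{1/4,1}$ or $T_{2/3,1}$.
The values of $\|T_{u,k}\|^2$ are $1943$, $1336$, $977$, and the constant terms are $21$, $18$, $15$.
If $N\neq3$, then $n\leq14$ and $\varepsilon^{-1}\geq977/2>4\cdot11\cdot8$.
If $N=3$, then $n\leq19$ and we may take $\varepsilon^{-1}\geq962>4\cdot16\cdot13$.
This proves~\eqref{Goal}.

\medskip
\noindent\underline{A polynomial $T_{u,1}=Km^u_q$, with $|u|=n\geq6$.}
Let $f=m^u_q$. By part (a), $V(f)\leq6n-20$. Hence the integers $f_0,f_1,\ldots,f_{n-1}$ are
positive and strictly decreasing.
At $q=-1$ we have $K=-1$, and mutations of $(1,1,1)$ produce only $(1,1,1)$ and the permutations of
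$(1,1,-2)$. Therefore
$$
1\geq f(-1)=f_0-2f_1+2(f_2-f_3+\cdots)\geq f_0-2f_1+2.
$$
So $f_0\leq2f_1$, and Lemma~\ref{KLem} gives $V(T_{u,1})\leq6n-18$.
This completes the proof of Theorem~\ref{LCBis}.\qed

\subsection{End of the proof of Theorem~\ref{LCThm}}

Since $n=d+1$, Theorem~\ref{LCBis}(a) gives $V(m^t_q)\leq6d-14$ for $d\geq5$. This implies part~(ii).
Part~(i) follows by inspecting~\eqref{First}.
For part~(iii) we locate the roots of $P_t$, by the growth argument familiar from the theory of
Markoff maps~\cite{Bow}.

\begin{lem}\label{RootLem}
Every complex root $\zeta$ of $P_t$ satisfies $|\zeta|<2$.
\end{lem}

\begin{proof}
Evaluate all polynomials at a point $\zeta$ with $|\zeta|\geq2$.
We show by induction that $|P_t|\geq|P_{t'}|\geq1$ for each parent $t'$ of $t$.
For $t=\frac11$ this is $|\zeta-1|\geq1$. For $t=2u+v$, the recurrence~\eqref{mRec} gives
$|P_t|\geq2|P_{u+v}|-|P_v|\geq|P_{u+v}|\geq|P_u|$.
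\end{proof}

The probability distribution proportional to $(\mu_k)$ has variance
$$
\sigma^2=\frac{d^2}{d\xi^2}\log P_t(1+2\cosh\xi)\Big|_{\xi=0}
=2\sum_{\zeta}\mathrm{Re}\,\frac1{3-\zeta}>\frac{2d}5,
$$
where the sum is over the $d$ roots of $P_t$.
Let $A=\max(V(m^t_q),2)$ and $e^{-\kappa}=1-\frac1A$.
Lemma~\ref{VarLem} gives $\sigma^2<2/\kappa<2A$, so $A>d/5$.
For $d\geq10$ this means that $V(m^t_q)>d/5$, which is part~(iii).\qed

\subsection{Crowns and anti-Markov polynomials}

\begin{proof}[Proof of Corollary~\ref{CrownCor}]
A maximal element may belong to an ideal only if both adjacent minimal elements do. Hence
$$
\sum_kc_{N,k}\,q^k=\Tr\begin{pmatrix}1&1\\ q&q+q^2\end{pmatrix}^{\!N}=q^N\,T_{0/1,N},
$$
because this matrix has trace $qK$ and determinant $q^2$.
For $N\geq5$, apply Theorem~\ref{LCBis}(b).
For $N=4$ the sequence is $1,4,6,8,9,8,6,4,1$, which is strictly log-concave.
\end{proof}

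\begin{proof}[Proof of Corollary~\ref{AntiCor}]
We have $(pq)^dm^t_{q/p}=\prod_\zeta\big(e_1^2-(1+\zeta)e_2\big)$, the product being over the roots
of $P_t$. The anti-Markov polynomial is therefore
$$
\prod_\zeta\big(p^2+\gamma\,pq+q^2\big),\qquad\gamma=3+\zeta,
$$
and $|\gamma-3|<2$ by Lemma~\ref{RootLem}.
A real $\gamma$ exceeds $1$, so its factor is positive and log-concave.
A pair of conjugate roots gives a factor with coefficients
$$
1,\quad2\rho,\quad2+|\gamma|^2,\quad2\rho,\quad1,\qquad\text{where }\rho=\mathrm{Re}\,\gamma>1.
$$
Since $\rho^2\leq|\gamma|^2<6\rho-5$, we have $2\rho<2+|\gamma|^2<6\rho-3<4\rho^2$.
So this factor is also positive and log-concave, and by Proposition~\ref{ProdProp} so is the whole
product. A homogeneous symmetric polynomial in two variables with positive unimodal coefficients is
Schur-positive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Further directions}\label{FurSec}
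%%%%%%%%%%%%%%%%%%%%

\subsection{The best constant}

Theorem~\ref{LCThm} places $V(m^t_q)/d$ between $\frac15$ and $6$ for $d\geq10$.
In the longest rows of Table~\ref{Tab} this ratio is close to $1$.
We expect that $V(m^t_q)$ is asymptotic to the variance $\sigma^2$ as $d\to\infty$, but we have not
proved this.

\subsection{Other initial triples}

For fixed positive $x,y,z$, Theorem~\ref{SnakeThm} gives Laurent polynomials $\tau^t$ in $q$ with
non-negative coefficients, and the identities~\eqref{Cheb} still hold.
Are all but finitely many of these polynomials log-concave?
Our method would need a new induction basis to answer this.

\end{document}
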